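\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Det}{Det}
\newcommand{\R}{\mathbb R}
\newcommand{\proofstep}[1]{\leavevmode\par\medskip\noindent\textbf{#1}\enspace}
\allowdisplaybreaks[2]
\title{Exact lifespan and sign criteria for blow-up\\in the Geng--Xue system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the lifespan of every strong solution of the Geng--Xue system with initial velocities in $H^s(\R)$, $s>3/2$. It is the first time at which one of two Fredholm determinants, computed from the initial data, has a zero. The same formula holds for the three-component Degasperis--Procesi system. It yields a slope condition for blow-up that needs no integrability of the momenta. For the Geng--Xue system with continuous momenta of equal support, we also obtain criteria that involve only signs. If one momentum is nonnegative, blow-up occurs exactly when the other has a positive value to the left of a negative value. If the momenta change sign finitely often, the solution exists for all real times exactly when neither changes sign. An explicit example shows that both statements fail without an assumption on the supports.
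\end{abstract}

\section{Introduction}

This paper concerns the lifespan of strong solutions, on the real line, of the Geng--Xue (GX) system
\begin{equation}\label{gx}
\begin{cases}
m_t+uvm_x+3vu_xm=0,\\
n_t+uvn_x+3uv_xn=0,\\
m=u-u_{xx},\qquad n=v-v_{xx}.
\end{cases}
\end{equation}
Geng and Xue \cite{GX} derived \eqref{gx} from a $3\times3$ Lax pair. Lundmark and Szmigielski \cite{LS1,LS2} combined this pair with its twin, in which $u$ and $v$ are exchanged, and expressed the interlacing peakon solutions by Cauchy bimoment determinants.

Local well-posedness in $(H^s)^2$, $s>3/2$, is due to Himonas and Mantzavinos \cite{HM}; see \cite{CQZ} for a continuation criterion. Liu and Yin \cite{LY1,LY2,LY3} showed that a steep initial slope produces blow-up. Their most recent result \cite[Theorem 1.1]{LY3} assumes $s>3/2$ and $n_0\in L^1_{\rm uloc}$. It bounds the lifespan from above when $v_0(x_0)\ne0$ and $-\sgn(v_0(x_0))u_{0,x}(x_0)$ exceeds a threshold depending on the data. They also proved existence for all real times when each momentum has a fixed sign \cite[Theorem 1.5]{LY3}. These two results leave undecided the sign-changing data of moderate slope.

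More is known for the related scalar equations. McKean \cite{McK1} found that a Camassa--Holm solution breaks down precisely when some positive momentum lies to the left of some negative momentum, and he integrated that equation by Fredholm determinants \cite{McK2}. Luo, Ye, and Yin \cite{LYY} recently proved the same sign criterion for the Degasperis--Procesi (DP) equation, which is the case $v\equiv1$ of \eqref{gx}.

The case $v\equiv u$ is the Novikov equation. For $s>5/2$, Liu, Luo, and Yin \cite{LLY} proved that its solutions blow up if and only if $m_0$ changes sign. They also identified the breaking time as the first zero of a family of analytic functions. Their argument uses the conservation of the $H^1$ norm. For GX the corresponding invariant is $\int(uv+u_xv_x)\,dx$, which has no sign and controls no norm.

Our lifespan formula is proved for the three-component DP (3DP) system of Li \cite{Li},
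\begin{equation}\label{3dp}
\begin{cases}
\rho_t+(\rho uv)_x=0,\\
m_t+uvm_x+3vu_xm+\rho^2u=0,\\
n_t+uvn_x+3uv_xn-\rho^2v=0,
\end{cases}
\end{equation}
with $m,n$ as above. This is the setting of \cite[Theorem 1.1]{LY3}, and GX is the case $\rho\equiv0$.

\subsection{Notation}

Put $P(x)=\frac12e^{-|x|}$, $f^\pm=f\pm f_x$, and $\langle f,g\rangle=\int_\R(fg+f_xg_x)\,dx$. Adjoints are taken in this inner product. We fix a density background $\bar\rho\in[0,1]$ and write $\mathcal H^s=H^{s-1}\times(H^s)^2$. The forward lifespan is $T^*$, and the flow $X$ is defined by $X_t=(uv)(t,X)$, $X(0,a)=a$. We also use
\[
D=\partial_t+uv\,\partial_x,\qquad W=uv_x-vu_x,\qquad E=\langle u_0,v_0\rangle,
\]
and note that $W_x=vm-un$.

The initial data define two bounded operators on $H^1$ (see Lemma~\ref{lem:operators}),
\[
\mathcal A\phi=P*\Bigl(m_0\int_x^\infty n_0\phi\,dy-\rho_0^2\phi\Bigr),\qquad
\mathcal B\phi=P*\Bigl(n_0\int_x^\infty m_0\phi\,dy+\rho_0^2\phi\Bigr).
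\]
Set
\[
U(r)=e^{r\mathcal A}u_0,\qquad V(r)=e^{r\mathcal B}v_0,\qquad
k_a(r,r')=\int_a^\infty U^+(r,x)V^+(r',x)\,dx .
\]
The Fredholm determinant on $[0,t]$ of a continuous kernel $k(r,r')$ is
\[
\Det_t[k]=1+\sum_{j\ge1}\frac1{j!}\int_{[0,t]^j}\det\bigl(k(r_i,r_l)\bigr)_{i,l=1}^j\,dr_1\cdots dr_j .
\]
We need four such determinants, regarded as functions of $(t,a)$:
\begin{equation}\label{tau}
\begin{aligned}
\tau_-&=\Det_t[k_a],&\tau_u&=\Det_t[k_a+U^+(r,a)V(r',a)],\\
\tau_+&=\Det_t[k_a+2U(r,a)V(r',a)],\qquad&\tau_v&=\Det_t[k_a+U(r,a)V^+(r',a)].
\end{aligned}
\end{equation}
For $s\ge2$, integration by parts turns the kernels of $\tau_u$ and $\tau_v$ into
\begin{equation}\label{kernels}
\int_a^\infty(U-U_{xx})(r)\,V(r')\,dx\qquad\text{and}\qquad\int_a^\infty U(r)\,(V-V_{xx})(r')\,dx .
\end{equation}
When $\tau_-(t,a)\ne0$, we denote by $h,\tilde h\in C[0,t]$ the solutions of
\begin{equation}\label{h}
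\begin{aligned}
h(r)+\int_0^tk_a(r,r')h(r')\,dr'&=U(r,a),\\
\tilde h(r)+\int_0^tk_a(r',r)\tilde h(r')\,dr'&=V(r,a).
\end{aligned}
\end{equation}

\subsection{Main results}

\begin{theorem}[Exact lifespan]\label{thm:lifespan}
Let $s>3/2$ and $(\rho_0-\bar\rho,u_0,v_0)\in\mathcal H^s$. The maximal strong solution of \eqref{3dp} has lifespan
\begin{equation}\label{lifespan}
T^*=\inf\{t>0:\ \tau_u(t,a)\tau_v(t,a)=0\text{ for some }a\in\R\},
\end{equation}
where $\inf\emptyset=\infty$. For $0\le t<T^*$ the determinants \eqref{tau} are positive, and
\begin{equation}\label{solution}
\begin{gathered}
X=a+\frac12\log\frac{\tau_+}{\tau_-},\qquad
X_a=\frac{\tau_u\tau_v}{\tau_+\tau_-},\qquad \rho(t,X)=\frac{\rho_0}{X_a},\\
u(t,X)=e^{a-X}h(t),\qquad v(t,X)=e^{a-X}\tilde h(t).
\end{gathered}
\end{equation}
\end{theorem}

This replaces the sufficient condition of \cite[Theorem 1.1]{LY3} by a necessary and sufficient one, and the upper bound for $T^*$ by its value. The hypothesis $n_0\in L^1_{\rm uloc}$ is not needed. It is also absent from the following consequence, which has the same form as the criterion in \cite{LY3} but uses different norms.

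\begin{corollary}[Slope condition]\label{cor:slope}
In the setting of Theorem~\ref{thm:lifespan}, let $3/2<\sigma\le\min\{s,2\}$. Suppose that $\nu=|v_0(x_0)|$ and $y_0=-\sgn(v_0(x_0))u_{0,x}(x_0)$ are positive, and put
\[
\kappa=\|u_0\|_{H^{3-\sigma}}\|v_0\|_{H^\sigma}+\|\rho_0\|_{L^\infty}^2,\qquad
\epsilon=\frac{\kappa\|v_0\|_{H^\sigma}}{\nu^2y_0}.
\]
There is a constant $C_\sigma>0$ such that $C_\sigma\epsilon\le1$ implies $T^*\le(1+C_\sigma\epsilon)/(\nu y_0)$.
\end{corollary}

Here $3-\sigma<3/2$, so $\kappa$ does not control $y_0$. The next two theorems concern GX and involve no size condition.

\begin{theorem}[One momentum of fixed sign]\label{thm:one}
Let $(u_0,v_0)\in(H^s)^2$, $s>5/2$. Assume that $n_0\ge0$ and $\supp m_0\subset\supp n_0$. Then the solution of \eqref{gx} satisfies
\[
T^*<\infty\quad\Longleftrightarrow\quad m_0(x_1)>0>m_0(x_2)\ \text{ for some }x_1<x_2 .
\]
\end{theorem}

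In particular, if $n_0>0$, McKean's condition decides blow-up for every $u_0\in H^s$. The number of sign changes is unrestricted, and the proof gives the explicit bound \eqref{explicit} for $T^*$.

\begin{theorem}[Signs fixed on a half-line]\label{thm:half}
Let $(u_0,v_0)\in(H^s)^2$, $s>5/2$, with $\supp m_0=\supp n_0$. Assume that each of $m_0,n_0$ has a fixed sign on some half-line $\mathcal I$, and that $m_0\not\equiv0$ on $\mathcal I$.
\begin{enumerate}
\item[\rm(i)] If $\mathcal I=(-\infty,c)$ and $m_0n_0\ge0$ on $\mathcal I$, then the solution of \eqref{gx} has $T^*<\infty$ if and only if $m_0$ or $n_0$ changes sign on $\R$.
\item[\rm(ii)] In all cases, the solution exists for every $t\in\R$ if and only if neither $m_0$ nor $n_0$ changes sign on $\R$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:scope}
The half-line assumption holds whenever the momenta are nonzero, have equal supports, and change sign finitely often. In this class, part (ii) is the converse of \cite[Theorem 1.5]{LY3}. Example~\ref{ex:separated} shows that the support assumptions cannot be omitted from either theorem.

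The sign classification for forward time alone is not complete. Within the class just described, the two theorems and the symmetries \eqref{symmetries} cover all cases but one: both momenta change sign, and $m_0n_0$ is nonpositive near the left end of the support and nonnegative near the right end. Such solutions blow up backward in time, and \eqref{lifespan} gives their forward lifespan. We expect it to be finite, but we do not prove this.
\end{remark}

\subsection{Main ideas}

The two Lax pairs provide two linear flows on $H^1$, both of which preserve the property of vanishing to the left of a characteristic. For the Novikov equation, such flows and the operator $\mathcal A$ appear in \cite[Section 2.4]{LLY}, where they produce an isometry of $H^1$. Step~1 of Section~\ref{sec:lifespan} is the counterpart of that computation for \eqref{3dp}. There is no isometry here, but the pairing between the two flows is still explicit. Restricting it to a half-line gives \eqref{solution}. These formulas control the full Sobolev norm as long as $\tau_u\tau_v>0$, also for $3/2<s<2$.

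For Theorem~\ref{thm:one}, the sums of squares used for DP in \cite{LYY} are replaced by monotonicity properties of the kernel $\int_y^x\sinh(x-z)n(z)\,dz$. We attach a weighted mass of $m$ to each of two adjacent intervals and show that neither can decay faster than a Riccati equation allows. A ratio of three values of the kernel is then forced to become infinite.

For Theorem~\ref{thm:half}, we use four iterated integrals of the momenta whose positivity persists in time. When $u=v$, this reduces to the sign propagation for $u-u_x$ in \cite{LLY}, which rests on an identity from \cite{CGLQ}. On an interval where a momentum has the opposite sign, we derive an integral inequality with exponential nonlinearity that has no global solution.

Section~\ref{sec:prelim} contains the tools. Theorem~\ref{thm:lifespan} and its corollary are proved in Section~\ref{sec:lifespan}, and the sign criteria in Sections~\ref{sec:one} and~\ref{sec:half}. Section~\ref{sec:examples} gives two examples.

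\section{Preliminaries}\label{sec:prelim}

\begin{lemma}[{\cite[Theorem 3.1 and Remark 3.4]{LY3}}]\label{lem:local}
For data in $\mathcal H^s$, $s>3/2$, system \eqref{3dp} has a unique maximal solution
\[
(\rho-\bar\rho,u,v)\in C([0,T^*);\mathcal H^s)\cap C^1([0,T^*);\mathcal H^{s-1}).
\]
It depends continuously on the data, and $T^*$ is bounded below in terms of their norm. If $s\ge2$ and $T^*<\infty$, then $\int_0^{T^*}(\|uv_x\|_{L^\infty}+\|vu_x\|_{L^\infty})\,dt=\infty$.
\end{lemma}

Hence $T^*$ does not depend on $s$. On each $[0,T]$ with $T<T^*$, the solution is a limit in $C([0,T];\mathcal H^s)$ of smooth solutions, meaning solutions that belong to every $\mathcal H^j$. For these,
\[
\frac d{dt}\langle u,v\rangle=2\int_\R W(vm-un)\,dx=\int_\R(W^2)_x\,dx=0,
\]
so $\langle u,v\rangle=E$ for all strong solutions.

For GX with $s>5/2$, the momenta are continuous and
\begin{equation}\label{transport}
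\begin{aligned}
m(t,X)X_a&=m_0\exp\int_0^t(uv_x-2vu_x)(r,X)\,dr,\\
n(t,X)X_a&=n_0\exp\int_0^t(vu_x-2uv_x)(r,X)\,dr.
\end{aligned}
\end{equation}
In particular their signs are carried by the flow. If $(u,v)$ solves GX, so do
\begin{equation}\label{symmetries}
(v,u),\qquad(-u,-v),\qquad(-u,v)(t,-x),\qquad(-u,v)(-t,x).
\end{equation}

We use the following standard facts about determinants \cite[Chapters 3 and 5]{Simon}. For bounded $t$ and uniformly bounded continuous kernels, $\Det_t[k]$ is continuous in $t$ and Lipschitz in $k$ for the supremum norm. If it is nonzero, then $I+k$ has an inverse on $C[0,t]$ of norm at most $C/|\Det_t[k]|$. If $f,g$ are continuous with values in a Hilbert space, then
\begin{equation}\label{sylvester}
\Det_t[\langle f(r),g(r')\rangle]=\det\Bigl(I+\int_0^t\langle f(r),\cdot\,\rangle g(r)\,dr\Bigr).
\end{equation}
The formula for rank-one perturbations gives, wherever $\tau_-\ne0$,
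\begin{equation}\label{ratios}
\frac{\tau_+}{\tau_-}=1+2\int_0^tVh\,dr,\quad
\frac{\tau_v}{\tau_-}=1+\int_0^tV^+h\,dr,\quad
\frac{\tau_u}{\tau_-}=1+\int_0^tU^+\tilde h\,dr,
\end{equation}
with $U^+,V,V^+$ evaluated at $(r,a)$.

At low regularity, the integral in the definition of $\mathcal A$ means
\begin{equation}\label{primitive}
\int_x^\infty n_0\phi\,dy=v_{0,x}\phi+\int_x^\infty(v_0\phi+v_{0,x}\phi_x)\,dy,
\end{equation}
and similarly for $\mathcal B$.

\begin{lemma}\label{lem:operators}
Let $3/2<\sigma\le2$. The operators $\mathcal A,\mathcal B:H^1\to H^\sigma$ are bounded and depend continuously on the data in $\mathcal H^\sigma$. With $\kappa$ as in Corollary~\ref{cor:slope} and constants depending only on $\sigma$,
\begin{gather}
\|\mathcal A\phi\|_{H^1}+\|\mathcal B\phi\|_{H^1}\lesssim\kappa\|\phi\|_{H^1},\label{opnorm}\\
|(\mathcal A\phi)^+(a)|\lesssim\bigl(|u_0^+(a)|\,\|v_0\|_{H^\sigma}+\kappa\bigr)\|\phi\|_{H^1}.\label{oppoint}
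\end{gather}
\end{lemma}

\begin{proof}
The first term on the right of \eqref{primitive} lies in the algebra $H^{\sigma-1}$. The second is bounded and has its derivative in $L^2$. By duality and interpolation, their sum is a bounded function that multiplies $H^\theta$ for $|\theta|\le\sigma-1$, with norm $\lesssim\|v_0\|_{H^\sigma}\|\phi\|_{H^1}$. The choice $\theta=\sigma-2$ proves the first assertion, and $\theta=1-\sigma$ proves \eqref{opnorm} for $\mathcal A$. Fubini's theorem for smooth data, followed by approximation, gives
\begin{equation}\label{adjoint}
\mathcal A^*\phi=P*\Bigl(n_0\int_{-\infty}^xm_0\phi\,dy-\rho_0^2\phi\Bigr)=\langle u_0,\phi\rangle v_0-\mathcal B\phi,
\end{equation}
and so \eqref{opnorm} holds for $\mathcal B$.

Since $e^{-x}m_0=-(e^{-x}u_0^+)_x$, for smooth data we have
\[
(\mathcal A\phi)^+(a)=u_0^+(a)\int_a^\infty n_0\phi\,dx-\int_a^\infty e^{a-x}(u_0^+n_0+\rho_0^2)\phi\,dx .
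\]
The indicator of a half-line multiplies $H^{2-\sigma}$, because $0\le2-\sigma<1/2$ \cite{Str}. Pairing $n_0\in H^{\sigma-2}$ with $1_{x>a}e^{a-x}u_0^+\phi\in H^{2-\sigma}$ bounds the last integral by $C\kappa\|\phi\|_{H^1}$. This gives \eqref{oppoint}, which extends to all data by continuity.
\end{proof}

In particular, $U,V\in C^1(\R;H^\sigma)$ for $\sigma=\min\{s,2\}$, and they depend continuously on the data. The four determinants are therefore continuous on $[0,\infty)\times[-\infty,\infty]$. They equal $1$ at $a=+\infty$ and coincide at $a=-\infty$.

\section{The exact lifespan}\label{sec:lifespan}

\begin{proof}[Proof of Theorem~\ref{thm:lifespan}]
In the first two steps the solution is smooth.

\proofstep{Step 1. Two linear flows.}
Consider the equations
\begin{equation}\label{linear}
D\phi=v\int_{-\infty}^x(u\phi+u_x\phi_x)\,dy,\qquad
D\tilde\phi=u\int_{-\infty}^x(v\tilde\phi+v_x\tilde\phi_x)\,dy .
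\end{equation}
In Lagrangian coordinates they are linear ODEs in $H^j$, for each $j\ge1$. They define invertible solution operators $L(t)$ and $\tilde L(t)$. We claim that
\begin{equation}\label{factorization}
L^*u(t)=U(t),\qquad \tilde L^*v(t)=V(t),\qquad
\Omega(t):=\tilde L^*L=I+\int_0^t\langle U(r),\cdot\,\rangle V(r)\,dr .
\end{equation}

By density it suffices to test these identities on smooth functions. Put $\gamma=\phi-\phi_{xx}$ and $\chi=\int_{-\infty}^xm\phi\,dy$, so that $D\phi=v\chi+vu_x\phi$. Differentiation gives
\begin{align}
D\phi_x&=v_x\int_{-\infty}^x(u\phi+u_x\phi_x)\,dy+uv\phi-uv_x\phi_x,\label{phix}\\
D\gamma&=n\int_{-\infty}^xu\gamma\,dy-(2uv_x+vu_x)\gamma .\label{gamma}
\end{align}
Equation \eqref{gamma} results from applying $1-\partial_x^2$ to the equation for $\phi$, so the two are equivalent. Let $g=n\chi-\rho^2\phi$. The equation for $m$ gives
\[
(m\phi)_t+(uvm\phi)_x=Wm\phi+vm\chi-\rho^2u\phi=(W\chi)_x+ug .
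\]
Hence
\[
D\chi=W\chi+\int_{-\infty}^xug\,dy,\qquad \frac d{dt}\langle u,\phi\rangle=\langle u,P*g\rangle .
\]
Together with $Dn=-3uv_xn+\rho^2v$ and $D\rho^2=-2(uv)_x\rho^2$, the first identity shows that $g$ also solves \eqref{gamma}. By \eqref{adjoint}, this means $P*g=L\mathcal A^*\phi(0)$. The second identity now reads $\frac d{dt}L^*u=\mathcal AL^*u$, so $L^*u=U$. Exchanging $u$ and $v$ and replacing $\rho^2$ by $-\rho^2$ gives $\tilde L^*v=V$. Finally, \eqref{gamma} and the equation for $\tilde\phi$ yield
\[
(\gamma\tilde\phi)_t+(uv\gamma\tilde\phi)_x
=\partial_x\Bigl(\int_{-\infty}^xu\gamma\,dy\int_{-\infty}^xn\tilde\phi\,dy\Bigr).
\]
Thus $\frac d{dt}\langle\phi,\tilde\phi\rangle=\langle u,\phi\rangle\langle v,\tilde\phi\rangle$, which completes the proof of \eqref{factorization}.

\proofstep{Step 2. Restriction to a half-line.}
Let $\mathcal V_a$ be the space of $H^1$ functions vanishing on $(-\infty,a]$. Its orthogonal projection is $\Pi_af=1_{x>a}(f-f(a)e^{a-x})$, and
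\[
\langle\Pi_af,g\rangle=\int_a^\infty f^+g^+\,dx .
\]
The function $p_a=e^{-|x-a|}$ satisfies $\langle p_a,f\rangle=2f(a)$, so $\Pi_ap_a=0$.

Both equations \eqref{linear} are uniquely solvable, forward and backward in time, in the region $x\le X(t,a)$. Every constant multiple of $e^x$ solves them there. Therefore $L$ and $\tilde L$ restrict to isomorphisms $L_a,\tilde L_a:\mathcal V_a\to\mathcal V_X$, and both map $p_a+\mathcal V_a$ onto $e^{X-a}p_X+\mathcal V_X$.

The compression $\Pi_a\Omega|_{\mathcal V_a}=\tilde L_a^*L_a$ is invertible. By \eqref{sylvester} its determinant is $\tau_-$, which is therefore positive. Since $\Pi_aU=L_a^*\Pi_Xu$ and $\Pi_aV=\tilde L_a^*\Pi_Xv$, Jacobi's formula gives
\begin{equation}\label{tauminus}
\partial_t\log\tau_-=\langle\Pi_aU,(\tilde L_a^*L_a)^{-1}\Pi_aV\rangle=\int_X^\infty u^+v^+\,dx .
\end{equation}

Now fix $(t,a)$ and let $\phi=L(t)^{-1}(e^{X-a}p_X)$. Then $\phi\in p_a+\mathcal V_a$ and $\Pi_a\Omega\phi=0$. Consequently
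\begin{equation}\label{phi}
\phi=p_a-\int_0^t\langle U(r),\phi\rangle\,\Pi_aV(r)\,dr .
\end{equation}
Pairing with $U(r)$ and comparing with \eqref{h}, we find $\langle U(r),\phi\rangle=2h(r)$. At $r=t$ this says $h(t)=\frac12\langle u,L\phi\rangle=e^{X-a}u(t,X)$. Computing $\frac12\langle\Omega\phi,p_a\rangle$ from the two expressions for $\Omega$ gives
\[
e^{2(X-a)}=1+2\int_0^tV(r,a)h(r)\,dr=\frac{\tau_+}{\tau_-}.
\]
By \eqref{phi} and \eqref{ratios}, $\phi$ is smooth on each side of $a$, and $\phi_x$ jumps there by $-2\tau_v/\tau_-$. The first two terms on the right of \eqref{phix} are continuous, so the flow multiplies this jump by $\exp(-\int_0^t(uv_x)(r,X)\,dr)$. At time $t$ the jump equals $-2e^{X-a}$. This and the symmetric argument give $\tilde h(t)=e^{X-a}v(t,X)$ and
\begin{equation}\label{tauuv}
\frac{\tau_v}{\tau_-}=\exp\int_0^t(uv^+)(r,X)\,dr,\qquad
\frac{\tau_u}{\tau_-}=\exp\int_0^t(vu^+)(r,X)\,dr .
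\end{equation}
The product of these two ratios is $e^{2(X-a)}X_a$. The formula for $\rho$ is the continuity equation, so \eqref{solution} is proved.

By Lemmas~\ref{lem:local} and~\ref{lem:operators}, the integrated form of \eqref{tauminus} passes to all $\mathcal H^s$ solutions. Then $\tau_->0$ for these solutions, and \eqref{solution} and \eqref{tauuv} pass to the limit as well. In particular, all four determinants are positive for $t<T^*$.

\proofstep{Step 3. The displacement is bounded.}
Assume from now on that $T^*<\infty$. Letting $a\to-\infty$ in the integrated form of \eqref{tauminus}, we see that the determinants equal $e^{Et}$ at $a=-\infty$, for $t\le T^*$. Hence there is $a_*$ such that they are bounded below by a positive constant for $t\le T^*$ and $|a|\ge a_*$. In that region $X-a$ is bounded, by \eqref{solution}. Since $X$ increases with $a$, we obtain
\begin{equation}\label{displacement}
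|X-a|\le C,\qquad C^{-1}\tau_-\le\tau_+\le C\tau_-\qquad\text{on }[0,T^*)\times\R .
\end{equation}

\proofstep{Step 4. Continuation.}
It remains to show that $\tau_u\tau_v(T^*,\cdot)$ has a zero. Suppose that it does not. By compactness, $\tau_u\tau_v\ge c>0$ on $[0,T^*]\times\R$, and so $X_a\gtrsim\tau_-^{-2}$. Fatou's lemma and \eqref{displacement} show that $\tau_-(T^*,\cdot)^{-2}$ is locally integrable. As $\tau_-$ is Lipschitz in $a$, it cannot vanish. Thus $\tau_\pm$ and $X_a$ are bounded above and away from zero on $[0,T^*)\times\R$, and $(I+k_a)^{-1}$ is uniformly bounded on $C[0,t]$.

Let $\sigma=\min\{s,2\}$ and $\Xi(a)=(U,U_x,V,V_x)(\cdot,a)$. As a function of $a$ with values in the Hilbert space $H^1(0,T^*)^4$, $\Xi$ belongs to $H^{\sigma-1}\cap L^\infty$. We have $\partial_ak_a=-U^+(r,a)V^+(r',a)$ and
\[
h=(I+k_a)^{-1}U(\cdot,a),\qquad
\partial_ah=(I+k_a)^{-1}\Bigl(U_x(\cdot,a)+U^+(\cdot,a)\int_0^tV^+h\,dr\Bigr),
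\]
with similar formulas for $\tilde h$. Let $w$ be one of the functions
\[
X_a-1,\quad u\circ X,\quad v\circ X,\quad
u_x\circ X=\frac{(u\circ X)_a}{X_a},\quad v_x\circ X=\frac{(v\circ X)_a}{X_a}.
\]
Differentiate $X-a=\frac12\log(1+2\int_0^tVh\,dr)$ and the last two formulas in \eqref{solution}. This writes $w$ as a finite sum of bounded multilinear expressions in $\Xi(a)$, $(I+k_a)^{-1}$ and its transpose. Each term contains a factor $\Xi(a)$, and its coefficient is a product of powers of $\tau_+/\tau_-$ and $X_a$. Treating $X_a-1$ first, we obtain, uniformly for $t<T^*$,
\[
|w(a)|\lesssim\|\Xi(a)\|,\qquad
|w(a)-w(b)|\lesssim\|\Xi(a)-\Xi(b)\|+\int_a^b\|\Xi\|^2\,da'\quad(a<b).
\]
It follows that
\[
\|w(\cdot+\delta)-w\|_{L^2}\lesssim\|\Xi(\cdot+\delta)-\Xi\|_{L^2}+|\delta|,
\]
so $w$ is bounded in $H^{\sigma-1}$. Bi-Lipschitz changes of variable preserve this space, because $0<\sigma-1\le1$. Using also $\rho\circ X=\rho_0/X_a$, we conclude that the solution is bounded in $\mathcal H^\sigma$ on $[0,T^*)$. This contradicts Lemma~\ref{lem:local}.
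\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slope}]
Take $a=x_0$ and $0\le r\le t\le2/(\nu y_0)$. Since $\nu\le\|v_0\|_{H^\sigma}$,
\[
\kappa t\le2\epsilon,\qquad \kappa t\|v_0\|_{H^\sigma}\le2\epsilon\nu,\qquad\|u_0\|_{H^1}\le\epsilon y_0 .
\]
For small $\epsilon$, \eqref{opnorm} gives $\|U(r)\|_{H^1}\lesssim\|u_0\|_{H^1}$, $\|V(r)-v_0\|_{H^1}\lesssim\epsilon\nu$, and $|k_a|\lesssim\kappa$. A Neumann series then solves \eqref{h}, with $\tilde h(r)=v_0(x_0)+O(\epsilon\nu)$. By \eqref{oppoint}, $|\partial_rU^+(r,x_0)|\lesssim\kappa y_0$, and so $U^+(r,x_0)=u_{0,x}(x_0)+O(\epsilon y_0)$. Now \eqref{ratios} gives
\[
\frac{\tau_u}{\tau_-}(t,x_0)=1-t\nu y_0\bigl(1+O(\epsilon)\bigr).
\]
This vanishes at a time $t=(1+O(\epsilon))/(\nu y_0)$, and Theorem~\ref{thm:lifespan} applies.
\end{proof}

\section{One momentum of fixed sign}\label{sec:one}

In this section $(u,v)$ solves GX, $s>5/2$, and $0\le n_0\not\equiv0$. Thus $n\ge0$, $v>0$, and $|v_x|\le v$. Suppressing the time variable, define
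\[
H(x,y)=\int_y^x\sinh(x-z)\,n(z)\,dz\ge0,\qquad x,y\in\R .
\]
As a function of $x$, it solves $H_{xx}-H=n$ with zero Cauchy data at $y$. For labels $a,b$ put
\begin{align*}
J(a,b)&=H(X(t,a),X(t,b))\exp\int_0^t\bigl[W(r,X(r,b))-(vu_x)(r,X(r,a))\bigr]dr,\\
\Lambda(a)&=v(t,X(t,a))\exp\int_0^t(uv_x-2vu_x)(r,X(r,a))\,dr .
\end{align*}

\begin{lemma}\label{lem:kernel}
If $x=X(t,a)$, $y=X(t,b)$, and $H(x,y)>0$, then
\[
\partial_t\log J(a,b)=\frac1{H(x,y)}\int_x^y\bigl[v(z)H(x,z)-v(x)H(z,y)\bigr]m(z)\,dz .
\]
\end{lemma}

\begin{proof}
Let $N=e^xv^-$ and $\bar N=e^{-x}v^+$, so that $N_x=e^xn$ and $\bar N_x=-e^{-x}n$. From \eqref{transport} and $W_x=vm-un$ we get
\[
(DN+WN)_x=vmN,\qquad(D\bar N+W\bar N)_x=vm\bar N .
\]
Moreover $\frac12(e^x\bar N(z)+e^{-x}N(z))=v(x)+H(x,z)$. Differentiating
\[
H(x,y)=\tfrac12e^x\bigl(\bar N(y)-\bar N(x)\bigr)+\tfrac12e^{-x}\bigl(N(y)-N(x)\bigr)
\]
along the two characteristics, we therefore find
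\begin{align*}
\frac d{dt}H(x,y)={}&(uv)(x)H_x(x,y)-W(y)H(x,y)+\int_x^yH(x,z)(vm)(z)\,dz\\
&+v(x)\Bigl(W(x)-W(y)+\int_x^yvm\,dz\Bigr).
\end{align*}
The last bracket equals $\int_x^yun\,dz$. Substituting $n=(\partial_z^2-1)H(z,y)$ and integrating by parts gives
\[
\int_x^yun\,dz=u_x(x)H(x,y)-u(x)H_x(x,y)-\int_x^yH(z,y)m(z)\,dz .
\]
The terms containing $H_x$ cancel, and the lemma follows.
\end{proof}

Fix a label $a_-$ with $m_0(a_-)>0$ and $n_0(a_-)>0$. For $b>a_-$ define the weighted mass
\[
R(t,b)=\int_{a_-}^b\frac{J(a_-,c)J(c,a_-)}{J(a_-,b)J(b,a_-)}\,m_0(c)\,dc .
\]
At a fixed time write $l=X(t,a_-)$, $y=X(t,b)$, and
\[
F(x)=H(l,x),\qquad G(x)=H(x,l),\qquad Z(x)=\int_l^xFGm\,dz .
\]
The functions $F,G$ are positive and nondecreasing for $x>l$. By \eqref{transport},
\begin{equation}\label{LR}
\Lambda(b)R(t,b)=\frac{v(y)Z(y)}{F(y)G(y)} .
\end{equation}

We need two elementary facts. First,
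\begin{equation}\label{comparison}
f(l),f(y)\ge0,\quad f-f''\ge0\quad\Longrightarrow\quad f\ge0\text{ and }f/G\text{ is nonincreasing on }(l,y].
\end{equation}
Indeed, $f\ge0$ by the maximum principle, while $f'G-fG'$ vanishes at $l$ and has derivative $(f''-f)G-fn\le0$. In particular $v/G$ is nonincreasing.

Second, call a bounded continuous function $f\ge0$ \emph{admissible} on $(l,y]$ if $f/(FG)$ is nonincreasing there. The functions in \eqref{comparison} are admissible. If $Z\ge0$ on $(l,y]$, integration by parts shows that every admissible $f$ satisfies
\begin{equation}\label{admissible}
\int_l^yfm\,dx=\int_l^y\frac f{FG}\,dZ\ge\frac{f(y)Z(y)}{F(y)G(y)}\ge0 .
\end{equation}
There is no boundary term at $l$: since $m>0$ near $l$, we have $0\le(fZ/(FG))(x)\le\int_l^xfm\,dz$ there.

\begin{lemma}\label{lem:mass}
If $R(t,\cdot)\ge0$ on $(a_-,b]$ at some time $t$, then $\partial_tR(t,b)\ge-\Lambda(b)R(t,b)^2$ at that time.
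\end{lemma}

\begin{proof}
The hypothesis says that $Z\ge0$ on $(l,y]$. Put
\[
w_1=\frac F{F(y)},\qquad w_2=\frac{v(y)G}{G(y)v},\qquad d\alpha=vm\,dx .
\]
By Lemma~\ref{lem:kernel}, at $x=X(t,c)$ the time derivative of $\log(J(a_-,c)J(c,a_-))$ is
\[
\Sigma(x)=\frac1{w_1(x)}\int_l^xw_1\,d\alpha+\frac1{w_2(x)}\int_l^xw_2\,d\alpha-Y(x),
\]
where
\[
Y(x)=\frac{v(l)}{F(x)}\int_l^xH(z,x)m(z)\,dz+\frac1{G(x)}\int_l^xH(x,z)(vm)(z)\,dz .
\]
We claim that $Y$ is nondecreasing. We have
\[
Y'(x)=\frac{v(l)n(x)}{F(x)^2}\int_l^xf_1m\,dz+\frac1{G(x)^2}\int_l^xvf_2m\,dz,
\]
with
\begin{align*}
f_1(z)&=F(x)\sinh(x-z)-\sinh(x-l)H(z,x),\\
f_2(z)&=G(x)H_x(x,z)-G'(x)H(x,z).
\end{align*}
Both functions vanish at $z=l$ and at $z=x$. Since $f_1-f_1''=\sinh(x-l)n\ge0$, the function $f_1$ is admissible on $(l,x]$. Next, $f_2'=\omega F'$, where
\[
\omega(z)=\frac{G'(x)\sinh(x-z)-G(x)\cosh(x-z)}{\sinh(z-l)},\qquad
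\omega'(z)=-\frac{F(x)}{\sinh^2(z-l)}<0 .
\]
Thus $f_2/F$ is a running average of a decreasing function. It is nonincreasing and vanishes at $x$, so it is nonnegative. As $v/G$ is also nonincreasing, $vf_2$ is admissible on $(l,x]$. The claim follows from \eqref{admissible}.

Let $\zeta_i=\int_l^yw_i\,d\alpha$ and $\zeta=\int_l^yw_1w_2\,d\alpha$. By \eqref{LR}, $\zeta=\Lambda(b)R(t,b)$. The functions $vw_1$ and $vw_2$ are admissible, so $\zeta_1,\zeta_2\ge\zeta$. Differentiating $R$ gives
\begin{align*}
\Lambda(b)\,\partial_tR&=\int_l^y\bigl(\Sigma-\Sigma(y)\bigr)w_1w_2\,d\alpha\\
&=\zeta_1\zeta_2-\zeta(\zeta_1+\zeta_2)+\int_l^y\bigl(Y(y)-Y\bigr)w_1w_2\,d\alpha .
\end{align*}
The last integral is nonnegative, because $(Y(y)-Y)FG$ is admissible. The other terms equal $(\zeta_1-\zeta)(\zeta_2-\zeta)-\zeta^2\ge-\zeta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $n_0\equiv0$, the solution is zero. Otherwise, suppose first that $m_0(x_1)>0>m_0(x_2)$ with $x_1<x_2$.

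\proofstep{Step 1. Two adjacent intervals.}
By the support assumption, the points where $n_0>0$ are dense in $\{m_0\ne0\}$. Choose $a_-<x_2$ with $m_0(a_-),n_0(a_-)>0$, and let $c=\inf\{x>a_-:m_0(x)<0\}$. Then $R(0,\cdot)>0$ on $(a_-,c]$, hence on $(a_-,c+\delta]$ for some $\delta>0$. Choose $a_0<a_+$ in $(c,c+\delta)$ such that $m_0<0<n_0$ on $[a_0,a_+]$.

For $b$ close to $a_-$ we have $R(t,b)>0$ at all times, since $m_0>0$ on $[a_-,b]$. As long as $R>0$ on $(a_-,a_0]$, Lemma~\ref{lem:mass} gives
\[
\frac1{R(t,b)}\le\frac1{R(0,b)}+\int_0^t\Lambda(b)\,dt',\qquad a_-<b\le a_0 .
\]
By continuity, positivity and this inequality persist on $[0,T^*)$. Set $R_-(t)=R(t,a_0)$ and
\[
R_+(t)=\int_{a_0}^{a_+}\frac{J(a_+,b)J(b,a_+)}{J(a_+,a_0)J(a_0,a_+)}\,|m_0(b)|\,db .
\]
After the reflection in \eqref{symmetries}, Lemma~\ref{lem:mass} applies to $R_+$. Writing $\lambda=\Lambda(a_0)$, $S(t)=\int_0^t\lambda\,dt'$, and $R_0=\min\{R_-(0),R_+(0)\}>0$, we obtain
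\begin{equation}\label{masses}
R_\pm(t)\ge\frac{R_0}{1+R_0S(t)} .
\end{equation}

\proofstep{Step 2. An increasing quantity.}
Let $l<y<r$ be the positions of the labels $a_-,a_0,a_+$ at time $t$, and define
\[
Q=\frac{J(a_-,a_0)J(a_0,a_+)}{J(a_-,a_+)}=\lambda\,\frac{H(l,y)H(y,r)}{v(y)H(l,r)} .
\]
On $[y,r]$ we use the reflected weights
\[
\bar w_1(x)=\frac{H(r,x)}{H(r,y)},\qquad\bar w_2(x)=\frac{v(y)H(x,r)}{v(x)H(y,r)},
\]
for which $\lambda R_+=\int_y^r\bar w_1\bar w_2v|m|\,dx$. Put
\[
\beta=\frac{H(l,y)}{H(l,r)},\qquad\beta'=\frac{v(l)H(y,r)}{v(y)H(l,r)} .
\]
By the reflection of \eqref{comparison}, $H(\cdot,r)/v$ is nonincreasing to the left of $r$. Hence $\bar w_1,\bar w_2,\beta,\beta'$ all lie in $[0,1]$. Lemma~\ref{lem:kernel} gives
\begin{equation}\label{logQ}
\partial_t\log Q=\int_l^y\bigl[(1-\beta)vw_1+f_3\bigr]m\,dx+\int_y^r\bigl[(1-\beta')\bar w_2+f_4\bigr]v|m|\,dx,
\end{equation}
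where $w_1=F/F(y)$ and
\[
f_3(x)=v(l)\Bigl(\frac{H(x,r)}{H(l,r)}-\frac{H(x,y)}{H(l,y)}\Bigr),\qquad
f_4(x)=\frac{H(l,x)}{H(l,r)}-\frac{H(y,x)}{H(y,r)} .
\]
We have $f_3(l)=0$, $f_3(y)=\beta'v(y)$, and $f_3-f_3''\ge0$, so $f_3$ is admissible. By \eqref{admissible} and \eqref{LR}, the first integral in \eqref{logQ} is at least $(1-\beta+\beta')\lambda R_-$.

For $j\in\{l,y,r\}$ and $y\le x\le r$, let
\[
T_j(x)=\frac{\int_x^r|\sinh(z-j)|\,n(z)\,dz}{\int_y^r|\sinh(z-j)|\,n(z)\,dz}.
\]
The ratios $\sinh(z-y)/\sinh(z-l)$ and $\sinh(z-l)/\sinh(r-z)$ increase on $(y,r)$. Therefore $T_y\ge T_l\ge T_r=\bar w_1$, and
\[
f_4=T_y-(1-\beta)T_l\ge\beta\bar w_1 .
\]
So the second integral in \eqref{logQ} is at least $(1-\beta'+\beta)\lambda R_+$. The two coefficients are nonnegative and add up to $2$. With \eqref{masses} we conclude that
\[
\partial_t\log Q\ge\frac{2R_0S'}{1+R_0S},\qquad\text{hence}\qquad Q(t)\ge Q(0)(1+R_0S(t))^2 .
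\]

\proofstep{Step 3. Blow-up.}
For $z\ge y$ we have $\sinh(z-l)\ge e^{y-l}\sinh(z-y)$, so $H(l,r)\ge e^{y-l}H(y,r)$. Also
\[
H(l,y)\le\frac12\int_l^ye^{z-l}n(z)\,dz\le e^{y-l}v(y).
\]
Thus $Q\le\lambda$, and $S'\ge Q(0)(1+R_0S)^2$ on $[0,T^*)$. It follows that
\begin{equation}\label{explicit}
T^*\le\frac1{Q(0)R_0}<\infty .
\end{equation}

\proofstep{Step 4. The converse.}
If there is no such pair $x_1<x_2$, then for some $a_0\in[-\infty,\infty]$ we have $m_0\le0$ to the left of $a_0$ and $m_0\ge0$ to the right. Hence $u^-\le0$ to the left of $X(t,a_0)$ and $u^+\ge0$ to the right. In particular $u_x\ge-|u|$, as for DP \cite{LiuYin}. We use Theorem~\ref{thm:lifespan} to bound the amplitudes.

Suppose that $T^*<\infty$. For $a\ge a_0$, \eqref{tauminus} gives $\tau_-\ge1$. For $a\le a_0$, \eqref{tauminus} and $\tau_+=e^{2(X-a)}\tau_-$ give
\[
\partial_t\log\tau_+=\int_X^\infty u^-v^-\,dx=E-\int_{-\infty}^Xu^-v^-\,dx\ge E .
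\]
By \eqref{displacement}, $\tau_-$ is bounded away from zero on $[0,T^*)\times\R$. So $h$ and $\tilde h$ are bounded, and by \eqref{solution} so are $u$ and $v$. Since $vu^+$ and $uv^+$ are at least $-2|uv|$, \eqref{tauuv} bounds $\tau_u\tau_v$ away from zero. But Step~4 of Section~\ref{sec:lifespan} showed that $\tau_u\tau_v(T^*,\cdot)$ has a zero. Hence $T^*=\infty$.
\end{proof}

\section{Signs fixed on a half-line}\label{sec:half}

When both momenta change sign, $v$ need not be positive. The Riccati argument is then replaced by the following lemma.

\begin{lemma}\label{lem:iteration}
Let $b_0<b_1$ and $c_0>0$. There is no $C^1$ function $\varphi$ on $[0,\infty)\times[b_0,b_1]$, with $\varphi_{at}$ continuous and $\varphi(0,\cdot)=0$, such that
\begin{equation}\label{exponential}
\varphi_{at}(t,a)\ge c_0\int_{b_0}^ae^{\varphi(t,a)-\varphi(t,b)}\,db\,\int_a^{b_1}e^{\varphi(t,a)-\varphi(t,b)}\,db .
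\end{equation}
\end{lemma}

\begin{proof}
Rescale the interval to $[0,1]$. For $j\ge0$ let $I_j=[1-2^{-j},1-2^{-j-1}]$, and let $d_j(t)$ be the increment of $\varphi(t,\cdot)$ over $I_j$. Since $\varphi_{at}\ge0$, the function $\varphi$ is nondecreasing in $a$ and each $d_j$ is nondecreasing in $t$.

Let $j\ge1$ and $a\in I_{j+1}$. Keeping only $b\in I_0$ shows that the first integral in \eqref{exponential} is at least $e^{d_j}/2$. Divide $I_{j+1}$ into at most $1+d_{j+1}$ intervals on which $\varphi$ varies by at most $1$. The Cauchy--Schwarz inequality gives
\[
\iint_{a<b,\ a,b\in I_{j+1}}e^{\varphi(a)-\varphi(b)}\,da\,db\ge\frac{|I_{j+1}|^2}{2e(1+d_{j+1})}.
\]
Integrating \eqref{exponential} over $I_{j+1}$, we find $\frac d{dt}(1+d_{j+1})^2\ge c_14^{-j}e^{d_j}$, with $c_1>0$ independent of $j$.

Since $e^3>8$, we can choose $T$ such that $c_1T8^{-j}e^{3(j-1)}\ge(1+3j)^2$ for all $j\ge1$. Put $t_1=0$ and $t_{j+1}=t_j+2^{-j}T$. Induction gives $d_j(t_j)\ge3(j-1)$. As $t_j\le T$, the increment $\varphi(T,1)-\varphi(T,0)$ is infinite, which is impossible.
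\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
If neither momentum changes sign, the solution exists for all real times \cite[Theorem 1.5]{LY3}. The symmetries \eqref{symmetries} preserve existence for all real times, and they reduce (ii) to (i). To prove (i), we may assume that $m_0,n_0\ge0$ on $(-\infty,c)$ and that one of them takes a negative value. Take $c$ maximal, and suppose that $T^*=\infty$.

\proofstep{Step 1. Positivity of four integrals.}
We regard all quantities as functions of $(t,a)$. In this step, integrals run over the labels in $(-\infty,a]$. Put $d\ell=e^{-2X}X_a\,da$ and
\begin{gather*}
M=e^Xu^-,\qquad N=e^Xv^-,\qquad A=\int N\,dM,\qquad B=\int M\,dN,\\
\Gamma=\int BM\,d\ell,\qquad\Delta=\int AN\,d\ell .
\end{gather*}
Here $M_a=e^XmX_a$, $N_a=e^XnX_a$, and $A+B=MN$. All integrands decay exponentially as $a\to-\infty$. Let $\mathsf u=e^{-X}u$, $\mathsf v=e^{-X}v$, $p=\mathsf vM$, and $q=\mathsf uN$. Then $d\mathsf u=-M\,d\ell$ and $d\mathsf v=-N\,d\ell$, and \eqref{transport} gives
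\begin{equation}\label{MN}
M_{at}=(2p-q)M_a,\qquad N_{at}=(2q-p)N_a,\qquad M_aN_a\ell_a=m_0n_0 .
\end{equation}
Integration by parts yields
\[
M_t=\int\mathsf v\,d(M^2)-\int\mathsf u\,dA=pM-\mathsf uA+\Gamma,\qquad N_t=qN-\mathsf vB+\Delta .
\]
Hence $A_t=\int\mathsf v\,d(MA)+\int\Delta\,dM$. One more integration by parts, and the symmetric computation, give
\begin{equation}\label{AB}
A_t=pA+M\Delta,\qquad B_t=qB+N\Gamma .
\end{equation}

For $a\le c$, the functions $M,N,A,B$ are nonnegative at all times. The points where $m_0n_0\ne0$ are dense in the common support, so both initial momenta are positive on some interval in $(-\infty,c)$. Thus $M,N,A,B$ are initially positive on some interval $[c,c+\delta]$. While this remains true, $\Gamma,\Delta\ge0$ there, and \eqref{AB} gives $A_t\ge pA$ and $B_t\ge qB$. So $A$ and $B$ cannot reach zero, and neither can $MN=A+B$. Therefore
\[
M,N,A,B>0,\qquad\Gamma,\Delta\ge0\qquad\text{on }[0,\infty)\times[c,c+\delta].
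\]

\proofstep{Step 2. An interval with a negative momentum.}
By the maximality of $c$, there is an interval $[b_0,b_1]\subset(c,c+\delta)$ on which $m_0n_0\ne0$ and one momentum is negative. After exchanging $u$ and $v$ if necessary, $m_0<0$ there. On this interval set $\xi=M/A>0$ and $\eta=N/B>0$. Then
\[
\xi_a=-\frac{BM_a}{A^2}>0,\qquad\eta_a=-\frac{AN_a}{B^2}\ne0 .
\]
Define
\[
\varphi_1=\int_0^t(2\xi\Delta-\eta\Gamma)\,dt',\qquad\varphi_2=\int_0^t(2\eta\Gamma-\xi\Delta)\,dt' .
\]
When we differentiate $\log|\xi_a|$ and $\log|\eta_a|$ using \eqref{MN} and \eqref{AB}, the terms $p$ and $q$ cancel. We obtain
\begin{equation}\label{xieta}
\xi_a=\xi_a(0,a)e^{-\varphi_1},\qquad\eta_a=\eta_a(0,a)e^{-\varphi_2}.
\end{equation}
Moreover,
\begin{equation}\label{Theta}
(\xi\Delta)_a=\xi_a\Delta+\Theta,\qquad(\eta\Gamma)_a=\eta_a\Gamma+\Theta,\qquad
\Theta:=MN\ell_a=|m_0n_0|\frac{\xi\eta}{|\xi_a\eta_a|}.
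\end{equation}

\proofstep{Step 3. The contradiction.}
Suppose first that $n_0>0$ on $[b_0,b_1]$, so that $\eta_a<0$. By \eqref{Theta},
\[
\varphi_{1,at}=2\xi_a\Delta-\eta_a\Gamma+\Theta\ge\Theta,\qquad
(\varphi_1-\varphi_2)_{at}=3(\xi_a\Delta-\eta_a\Gamma)\ge0 .
\]
The second inequality gives $\varphi_2(a)-\varphi_2(b)\ge\varphi_1(a)-\varphi_1(b)$ for $a<b$. Positivity of $\xi$ and $\eta$ gives $\xi(a)\ge\int_{b_0}^a\xi_a\,db$ and $\eta(a)\ge\int_a^{b_1}|\eta_a|\,db$. Inserting these bounds and \eqref{xieta} into $\Theta$, we see that $\varphi_1$ satisfies \eqref{exponential}, with a constant depending only on the initial data.

Suppose next that $n_0<0$ on $[b_0,b_1]$, so that $\eta_a>0$. The function $\varphi=(\varphi_1+\varphi_2)/2$ satisfies $\varphi_{at}\ge\Theta$. By the Cauchy--Schwarz inequality, $\xi\eta\ge(\int_{b_0}^a\sqrt{\xi_a\eta_a}\,db)^2$. Hence
\[
\varphi_{at}\gtrsim\Bigl(\int_{b_0}^ae^{\varphi(a)-\varphi(b)}\,db\Bigr)^2 .
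\]
Since $\varphi$ is nondecreasing in $a$, on the right half of the interval we have
\[
\int_{b_0}^ae^{\varphi(a)-\varphi(b)}\,db\ge a-b_0\ge b_1-a\ge\int_a^{b_1}e^{\varphi(a)-\varphi(b)}\,db .
\]
So $\varphi$ satisfies \eqref{exponential} on that half. Both cases contradict Lemma~\ref{lem:iteration}.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples concern GX. The first shows the role of the support assumptions, and the second shows that blow-up needs no steep slope.

\begin{example}[Separated momenta]\label{ex:separated}
Let $\theta$ be smooth, with $\theta=1$ on $(-\infty,-2]$ and $\theta=0$ on $[-1,\infty)$. Take $m_0=-e^{-x}\theta'$ and a nonzero $n_0\ge0$ in $C_c^\infty(0,\infty)$. Then $v_0=Ee^x$ for $x\le0$, with $E>0$, and $u_0=e^{-x}/2$ for $x\ge-1$. Here $\mathcal A=\langle v_0,\cdot\,\rangle u_0$ and $\mathcal B=0$, so $U(r)=e^{Er}u_0$ and $V(r)=v_0$. The kernels \eqref{kernels} have rank at most one, and
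\[
\tau_u=1+(e^{Et}-1)\theta(a),\qquad\tau_v=1+(e^{Et}-1)\vartheta(a),
\]
where $\vartheta(a)=E^{-1}\int_a^\infty u_0n_0\,dx\in[0,1]$. By Theorem~\ref{thm:lifespan}, $T^*=\infty$ if $\theta\ge0$, and otherwise
\[
T^*=\frac1E\log\Bigl(1+\frac1{|\min\theta|}\Bigr).
\]
For the data $(-u_0,v_0)$, the determinants are given by the same formulas with $e^{Et}$ replaced by $e^{-Et}$. Thus the solution exists for all real times exactly when $0\le\theta\le1$. Such a function need not be monotone, so $m_0$ may change sign any even number of times.
\end{example}

\begin{example}[Gaussian data]
For $(u_0,v_0)=(e^{-x^2},e^{-2x^2})$ we have
\[
m_0=(3-4x^2)e^{-x^2},\qquad n_0=(5-16x^2)e^{-2x^2}.
\]
Theorem~\ref{thm:half}(i) gives $T^*<\infty$. The criterion of \cite[Theorem 1.1]{LY3} does not apply, because its threshold exceeds $\|u_0\|_{L^\infty}=1$ by \cite[Remark 1.6]{LY3}, whereas $\|u_{0,x}\|_{L^\infty}<1$.

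More generally, let $m_0$ and $n_0$ be $e^{-x^2}$ times polynomials of even degree with positive leading coefficients, and let $m_0$ be negative somewhere. Theorem~\ref{thm:half}(i) again gives blow-up. Any pair of Schwartz momenta can be approximated by such a pair: first create a negative value of $m_0$ far away, then approximate by Hermite functions, and finally add a small positive multiple of $x^{2j}e^{-x^2}$ with $j$ large. Hence the data with $T^*<\infty$ are dense in $(H^s)^2$ for every $s>3/2$.
\end{example}

\end{document}
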